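\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{Exactness of higher rank derivative complexes\\ for subspaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Alonso attached a family of complexes to each $k$-dimensional space $W$ of holomorphic 1-forms on a compact K\"ahler $d$-fold, and proved their exactness in a range which is empty for $k>d$. We show that, for general $W$, the complexes of holomorphic forms are exact in the first two steps whenever $k\le (q-2g)/50$, where $q$ is the irregularity and $g$ is the largest genus of an irrational pencil. This is optimal up to the constant, and the third step can fail for $k=2$. Without higher irrational pencils, $k$ can be a proportion of $q$ that tends to $1$ with $d$. We also give an exactness criterion for every $W$ and every step, and prove his conjecture on Chern classes.
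\end{abstract}

\section{Introduction and preliminaries}

Relations among the holomorphic forms of an irregular variety $X$ are closely tied to its fibrations. The first instance is the Castelnuovo-de Franchis theorem: two independent 1-forms with zero product come from a curve of genus at least 2. To study longer relations, Gonz\'alez-Alonso \cite{GA1,GA2} associated with each subspace $W\subseteq V=H^0(X,\Omega^1_X)$ the {\em higher rank derivative complexes}
$$C^j_{r,W}:\quad 0\to \Sym^rW\otimes H^j(X,\mathcal O_X)\to\cdots\to \Sym^{r-i}W\otimes H^j(X,\Omega^i_X)\to\cdots .$$
The differential is $\sum_a \partial/\partial w_a\otimes w_a$, for any basis $w_1,\dots,w_k$ of $W$. For $k=1$ these are, up to conjugation, the derivative complexes of Green and Lazarsfeld \cite{GL}, from which Lazarsfeld and Popa \cite{LP} and Lombardi \cite{Lom} obtained inequalities for the Hodge numbers.

Write $d=\dim X$ and $q=\dim V$. The subspace $W$ is {\em non-degenerate} if, for $1\le i\le\min\{k,d\}$, the locus where its forms span a space of dimension less than $i$ has codimension at least $d-i+1$. The main theorem of \cite{GA2} (Theorem 2.9 there) says that $C^j_{r,W}$ is then exact in the first $d-k-j+1$ steps. For $j=0$ the first step is always exact, and the theorem gives the second one for
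$$k\le d-1.$$
It is suggested in \cite{GA2} that exactness should persist under weaker assumptions, and for some $k>d$. Indeed, if $X$ has no higher irrational pencil, the second step is exact for general $W$ of dimension
$$k\le 2d-2$$
by \cite[Section 4]{GA1}, and for every $W$ when $q\le 2d-1$ by Causin and Pirola \cite{CP}. All these ranges are bounded in terms of $d$.

In this paper we show that the true range is governed by the irregularity. Let $g$ be the largest genus of a smooth curve onto which $X$ fibres, with $g=1$ if there is no such curve of genus at least 2. Our main result (Theorem \ref{main}) is that, {\em with no hypothesis on $X$}, the complexes $C^0_{r,W}$ are exact in the first two steps for general $W$ of dimension
\begin{equation}\label{range1}
k\le \frac{q-2g}{50}.
\end{equation}
For all $q\ge 2g\ge4$ there are varieties where this fails for $k=q-2g+2$, so (\ref{range1}) is optimal up to the constant. The number of steps is also optimal: the third one can fail for $k=2$, $g=1$ and $q$ arbitrarily large. If $X$ has no higher irrational pencil, we reach (Theorem \ref{high})
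\begin{equation}\label{range2}
k\le\Bigl(1-\max\Bigl\{\frac4d,\frac1{\sqrt d}\Bigr\}\Bigr)q-1,
\end{equation}
and a similar range for the first step of $C^1_{r,W}$. These ranges exceed the earlier ones as soon as $q$ is large compared with $d$. We do not know the best constants in (\ref{range1}) and (\ref{range2}).

In Section \ref{sect:higher} we replace non-degeneracy by a weaker cohomological condition, which applies to all steps and all $j$. Section \ref{sect:products} contains auxiliary estimates coming from the Hodge index theorem. In Section \ref{sect:large} we prove the main results, by differentiating a relation as $W$ moves. Finally, in Section \ref{sect:chern} we settle Conjecture 4.2 of \cite{GA2}.

\medskip
{\bf Notation and conventions:} $X$ is a connected compact K\"ahler manifold with $q>0$. We say that $C^j_{r,W}$ is {\em exact in the first $n$ steps} if $H^i(C^j_{r,W})=0$ for $i<\min\{n,r\}$. ``General'' refers to a non-empty Zariski open subset of $Gr(k,V)$.

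The symbol $\wedge$ is reserved for the abstract exterior algebra of $V$. The product of forms on $X$ is written with a dot or by juxtaposition. For subspaces $A,B\subseteq V$, the products of their elements span $A\wedge B\subseteq\ext^2V$ and $A\cdot B\subseteq H^0(X,\Omega^2_X)$. We set
$$K=\ker\bigl(\ext^2V\to H^{2,0}(X)\bigr),\qquad K'=\ker\bigl(V\otimes\overline V\to H^{1,1}(X)\bigr).$$
The {\em support} of $\kappa\in\ext^2V$ is the smallest $S\subseteq V$ with $\kappa\in\ext^2S$, and its {\em rank} is $\dim S$. The bivectors of a given rank form a $GL(V)$-orbit, whose tangent space at $\kappa$ is $S\wedge V$.

A {\em higher irrational pencil} is a fibration over a lower-dimensional variety of maximal Albanese dimension whose Albanese map is not surjective. We use the Castelnuovo-de Franchis theorem in two forms \cite{Cat,Ran}. First, two independent 1-forms with zero product lie in $f^*H^0(C,\omega_C)$ for a fibration $f:X\to C$ over a curve. Second, if $X$ has no higher irrational pencil, any $l\le d$ independent 1-forms have non-zero product.

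\section{Higher rank derivative complexes}\label{sect:higher}

We begin with an arbitrary subspace $W\ne0$. Fix $j$, put $M^m=H^j(X,\Omega_X^m)$, and consider the closed sets
$$\Sigma^m=\bigl\{[w]\in\mP(W)\ \big|\ M^{m-1}\xrightarrow{\,w\,}M^m\xrightarrow{\,w\,}M^{m+1}\text{ is not exact}\bigr\}.$$
The next criterion comes from the usual hypercohomology argument for BGG complexes (compare \cite{EFS,LP}). We agree that $\dim\emptyset=-\infty$.

\begin{pro}\label{criterion}
If $\dim\Sigma^{i+l}<l$ for all $l\ge0$, then $H^i(C^j_{r,W})=0$ for all $r>i$.
\end{pro}
\begin{proof}
Let $\mathcal L$ be the complex on $\mP(W)$ with $\mathcal L^{-m}=(M^m)^\vee\otimes\mathcal O(r-m)$, whose differential at $[w]$ is the transpose of multiplication by $w$. In degrees $\ge -r$ its global sections form the dual of $C^j_{r,W}$. The only higher cohomology of its terms is $H^{k-1}(\mathcal L^{-m})$ for $m\ge r+k$, which has total degree at most $-r-1$. Hence $H^i(C^j_{r,W})^\vee\cong\mathbb H^{-i}(\mathcal L)$ for $i<r$. The sheaf $\mathcal H^{-m}(\mathcal L)$ is supported in $\Sigma^m$, so $H^l(\mathcal H^{-i-l}(\mathcal L))=0$ for all $l$. Therefore $\mathbb H^{-i}(\mathcal L)=0$.
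\end{proof}

\begin{cor}\label{defect}
Let $I=\{(x,[w])\in X\times\mP(W)\mid w(x)=0\}$. If $\dim I\le k-1+\delta$ with $\delta\ge0$, then $C^j_{r,W}$ is exact in the first $d-k-j+1-\delta$ steps.
\end{cor}
\begin{proof}
By \cite[Proposition 3.4]{GL}, $[w]\notin\Sigma^m$ if the zero locus of $w$ has codimension greater than $m+j$. This gives $\dim\Sigma^m\le k-1+\delta-(d-m-j)$ for $m+j<d$, and the same bound is trivial for $m+j\ge d$. Now apply Proposition \ref{criterion}.
\end{proof}

If $W$ is non-degenerate and $k\le d$, the locus where it has rank $t<k$ has dimension at most $t$, and the fibres of $I$ over it are $\mP^{k-t-1}$. So we may take $\delta=0$, which recovers \cite[Theorem 2.9]{GA2}.

To treat larger subspaces we will use the following reformulation.

\begin{lem}\label{translate}
If $K\cap(W\wedge V)=0$, then $C^0_{r,W}$ is exact in the first two steps for all $r$. Moreover, $H^1(C^0_{2,W})\cong K\cap(W\wedge V)$. If $K'\cap(W\otimes\overline V)=0$, then $C^1_{r,W}$ is exact in the first step for all $r$.
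\end{lem}
\begin{proof}
A complement of $W$ in $V$ splits $\Sym^{r-\bullet}W\otimes\ext^\bullet V$ into shifted Koszul complexes of $W$, so this complex is exact in degrees less than $r$. Its second differential takes values in $\Sym^{r-2}W\otimes(W\wedge V)$, and has image $W\wedge V$ if $r=2$. This proves the first two claims. The last one holds because $\Sym^rW\to\Sym^{r-1}W\otimes W$ is injective.
\end{proof}

\section{Products of spaces of 1-forms}\label{sect:products}

The estimates of this section are obtained by normalizing a Hermitian operator and comparing its trace with the trace of its square. This scheme is borrowed from the rank bounds for design matrices in \cite{BDWY,DGOS}. The normalization is a Kempf-Ness type minimization \cite{KN}, with triangular matrices and prescribed weights as in \cite{Fra}.

Assume $d\ge2$, and fix a K\"ahler form $\omega_0$ and an integer $p\in\{2,d\}$. For a $(p,p)$-form $\phi$ we write $\int\phi$ for $\int_X\phi\,\omega_0^{d-p}$.

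\begin{lem}\label{balance}
Let $B\subseteq V$ be a subspace of dimension $b$ in which any $p$ independent forms have non-zero product. Fix a complete flag in $B$, and numbers $1/p>t_1\ge\dots\ge t_b>0$ with sum $1$. Then there is a basis $e_1,\dots,e_b$ adapted to the flag such that $\omega=\sqrt{-1}\sum e_i\bar e_i$ satisfies
$$\int\omega^p=1,\qquad \int\sqrt{-1}\,e_i\bar e_j\,\omega^{p-1}=t_i\delta_{ij}.$$
\end{lem}
\begin{proof}
Declare one adapted basis to be orthonormal. The others are obtained from it by invertible upper triangular matrices $\gamma$. Let $\omega_\gamma$ be the corresponding form, and consider the function
$$F(\gamma)=\prod_i|\gamma_{ii}|^{-2pt_i}\int\omega_\gamma^p,$$
which is invariant under scalars. If $s_1\ge\dots\ge s_b$ are the singular values of $\gamma$, then $\omega_\gamma=\sqrt{-1}\sum s_i^2f_i\bar f_i$ for some orthonormal basis $f_i$. By the hypothesis and the compactness of the unitary group, $\int\omega_\gamma^p\ge c\,(s_1\cdots s_p)^2$ with $c>0$ independent of $\gamma$. Also $|\gamma_{11}\cdots\gamma_{ll}|\le s_1\cdots s_l$ for all $l$. Since the $t_i$ are non-increasing, this gives $\prod|\gamma_{ii}|^{t_i}\le\prod s_i^{t_i}$. Thus
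$$F(\gamma)\ge c\prod_{l=1}^{b-1}(s_l/s_{l+1})^{2\epsilon_l},\qquad \epsilon_l=\min\{l,p\}-p(t_1+\dots+t_l)>0.$$
Hence $F$ attains its minimum, at a basis which we rescale so that $\int\omega^p=1$. The derivatives of $F$ along $e_j\mapsto e_j+ze_i$, for $i\le j$ and $z\in\mC$, vanish at $z=0$. These are the remaining equalities.
\end{proof}

Given such an $\omega$, we put $|v|^2=\int\sqrt{-1}\,v\bar v\,\omega^{p-1}$ for $v\in V$, and $\|\eta\|^2=\int\eta\bar\eta\,\omega^{p-2}$ for a holomorphic 2-form $\eta$. The Hodge index theorem gives $\int\alpha^2\omega^{p-2}\le(\int\alpha\,\omega^{p-1})^2$ for every real closed $(1,1)$-form $\alpha$. Here we apply it to the K\"ahler form $\omega_0$ if $p=2$, and to $\omega+\epsilon\omega_0$ with $\epsilon\to0$ if $p=d$. For $\alpha=\sqrt{-1}\sum v_a\bar v_a$, with arbitrary $v_a\in V$, it reads
\begin{equation}\label{index}
2\sum_{a<b}\|v_a\cdot v_b\|^2\le\Bigl(\sum_a|v_a|^2\Bigr)^2 .
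\end{equation}

\begin{pro}\label{expand}
For all subspaces $A,B\subseteq V$ we have $\dim(A\cdot B)\ge\frac14\dim A\,(\dim B-g)$.
\end{pro}
\begin{proof}
We may assume $\dim B>g$. The subspaces $f^*H^0(C,\omega_C)$ given by fibrations over curves have dimension at most $g$. There are only countably many of them, because each is determined by a subspace of $H^1(X,\mathbb Q)$. So some subspace of codimension $g-1$ in $B$ meets each of them in dimension at most one. Replace $B$ by this subspace, and let $b\ge2$ be its dimension. Any two independent forms in $B$ now have non-zero product, and it suffices to prove $\dim(A\cdot B)\ge\frac14 b\dim A$.

If $e_1,e_2\in B$ are independent, then $v\mapsto(v\cdot e_1,v\cdot e_2)$ is injective on $V$. This settles the case $b=2$. For $b\ge3$ apply Lemma \ref{balance} with $p=2$ and $t_i=1/b$. Then $|v|^2=\sum_j\|v\cdot e_j\|^2$ is positive definite on $V$, and the $\sqrt b\,e_j$ are orthonormal. Give $A\otimes B$ the induced inner product, and let $\psi:A\otimes B\to A\cdot B$ be the product map. The Hermitian operator $R$ defined by $\langle R\xi,\xi\rangle=\|\psi(\xi)\|^2$ has
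$$\rk R=\dim(A\cdot B),\qquad \tr R=b\dim A.$$

By unitary invariance, the density of $\eta\bar\eta\,\omega_0^{d-2}$ at a point is a positive constant times the average of $|\eta(\tau_1,\tau_2)|^2$ over the orthonormal pairs $\tau=(\tau_1,\tau_2)$ of tangent vectors. Hence $R=\int\xi_\tau\xi_\tau^*\,d\nu$ for a positive measure $\nu$ on the bundle of such pairs, where $\xi_\tau\in A\otimes B$ represents the functional
$$u\otimes v\longmapsto u(\tau_1)v(\tau_2)-u(\tau_2)v(\tau_1).$$
This tensor has rank at most two. So $\xi_\tau=s_1u_1\otimes v_1+s_2u_2\otimes v_2$, with unit vectors $u_i,v_i$ and $s_i\ge0$, $s_1^2+s_2^2=|\xi_\tau|^2$. By (\ref{index}) we have $\|u_i\cdot v_i\|^2\le2$, and therefore $\|\psi(\xi_\tau)\|^2\le2(s_1+s_2)^2\le4|\xi_\tau|^2$. It follows that
$$\tr R^2=\int\|\psi(\xi_\tau)\|^2d\nu\le4\tr R.$$
We conclude from $(\tr R)^2\le\rk R\cdot\tr R^2$.
\end{proof}

In high dimension we need an estimate which improves with $d$. Set $\varphi(m)=m(q-m)$ for $m\le q/2$, and $\varphi(m)=q^2/4$ for $m\ge q/2$.

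\begin{pro}\label{sparse}
Assume that $X$ has no higher irrational pencil, and let $S\subseteq V$ have dimension $m>d$. Then
$$\dim\bigl(K\cap(S\wedge V)\bigr)<\frac{2\varphi(m)}d,\qquad \dim\bigl(K'\cap(S\otimes\overline V+V\otimes\overline S)\bigr)<\frac{8\varphi(m)}d.$$
\end{pro}
\begin{proof}
Apply Lemma \ref{balance} with $p=d$, $B=V$ and a flag containing $S$. If $m\le q/2$, take $t_i=1/(2m)$ for $i\le m$ and $t_i=1/(2(q-m))$ for $i>m$. Otherwise take all $t_i=1/q$. In both cases
\begin{equation}\label{weights}
t_it_j\ge\frac1{4\varphi(m)}\qquad\text{whenever }\min\{i,j\}\le m.
\end{equation}
Let $(\ ,\ )$ be the inner product for which the $e_i$, and the $e_i\wedge e_j$ with $i<j$, are orthonormal. Let $D=\operatorname{diag}(t_i)$, so that $|v|^2=(Dv,v)$. Define $R$ on $\ext^2V$ by $(R\xi,\xi)=\|\xi\|^2$, where on the right $\xi$ is viewed as a form on $X$.

Outside a proper analytic subset of $X$ the evaluation $V\to T_x^\vee X$ is surjective. At such a point let $v_1,\dots,v_d$ be a $(\ ,\ )$-orthonormal basis of the orthogonal complement of its kernel. Then $\omega=\sqrt{-1}\sum v_a\bar v_a$ at $x$, and hence
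$$R=\frac1{d(d-1)}\int_X\sum_{a<b}(v_a\wedge v_b)(v_a\wedge v_b)^*\,\omega^d .$$
Let $E$ be the diagonal operator with entries $\sqrt{t_it_j}$ on $\ext^2V$, and put $M=E^{-1/2}RE^{-1/2}$. Then $\tr E^2<\frac12$ and $\tr(EM)=\tr R=\frac12$. Since $|D^{-1/2}v_a|=1$, inequality (\ref{index}) gives
$$\tr M^2=\frac1{d(d-1)}\int_X\sum_{a<b}\bigl\|D^{-1/2}v_a\cdot D^{-1/2}v_b\bigr\|^2\,\omega^d\le\frac d{2(d-1)} .$$
So the Hermitian operator $\Delta=E-cM$, with $c=(d-1)/d$, satisfies
$$\tr\Delta^2<\frac12-c+\frac c2=\frac1{2d}.$$
On the subspace $E^{1/2}(K\cap(S\wedge V))$ of $S\wedge V$ we have $\Delta=E$. By (\ref{weights}), each vector of an orthonormal basis of this subspace contributes at least $1/(4\varphi(m))$ to $\tr\Delta^2$. This proves the first inequality.

For the second one, consider for all indices the numbers
$$\Delta_{ijab}=\bigl(\Delta(e_i\wedge e_j),e_a\wedge e_b\bigr)=\sqrt{t_it_j}\,(\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja})-\frac{c}{(t_it_jt_at_b)^{1/4}}\int e_ie_j\bar e_a\bar e_b\,\omega^{d-2}.$$
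We have $\sum|\Delta_{ijab}|^2=4\tr\Delta^2<2/d$. Let $\xi=\sum\xi_{ib}\,e_i\otimes\bar e_b\in K'$ and $\xi'_{ib}=(t_it_b)^{1/4}\xi_{ib}$. The form defined by $\xi$ is exact, so it integrates to zero against $e_j\bar e_a\omega^{d-2}$ and against $\omega^{d-1}$. The latter means $\sum t_i\xi_{ii}=0$. Therefore
$$\sum_{i,b}\Delta_{ijab}\,\xi'_{ib}=\sqrt{t_at_j}\;\xi'_{aj}.$$
We now use (\ref{weights}) as before, regarding $(\Delta_{ijab})$ as a matrix with rows $(a,j)$ and columns $(i,b)$.
\end{proof}

\section{Subspaces of large dimension}\label{sect:large}

\subsection{Arbitrary varieties}

That products of subspaces are large does not by itself imply exactness: on $C\times C$ we have $\dim(V\cdot V)=q^2/4$, and yet exactness fails for $k=2$ (Example \ref{ex1}). We will see that a failure for general $W$ produces endomorphisms of $V$ compatible with the product. We first show that such endomorphisms are almost scalar.

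In the next lemma and in the proof of Theorem \ref{main} we assume $1\le k\le(q-2g)/50$, which forces $d\ge2$. We put $h=q-g$ and $\beta=kq/h$. Since $q/2<h<q$ and $q(q-2g)\le h^2$, we have
\begin{equation}\label{numbers}
k\le \beta\le2k,\qquad 50\beta\le h .
\end{equation}
Given $W$ of dimension $k$, call two endomorphisms $L,L'$ of $V$ {\em adjoint} if
$$Lv\cdot v'-v\cdot L'v'\in W\cdot V\qquad\text{for all }v,v'\in V.$$
This relation is symmetric in $L$ and $L'$.

\begin{lem}\label{scalar}
There are subspaces $B,P\subseteq V$, with $W\subseteq P$, $\codim B\le5\beta$ and $\dim P\le5\beta$, having the following property. For every adjoint pair $L,L'$ there is a unique $\lambda\in\mC$ with $(L-\lambda)B\subseteq P$, and it also satisfies $(L'-\lambda)B\subseteq P$.
\end{lem}
\begin{proof}
Put $Z=W\cdot V$, so that $\dim Z\le kq=\beta h$. Let $L,L'$ be adjoint, and let $V_L,V_{L'}$ be the $\mC[x]$-modules they define. The product induces a surjection
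$$V_L\otimes_{\mC[x]}V_{L'}\longrightarrow(V\cdot V)/Z .$$
By Proposition \ref{expand} the target has dimension at least $qh/4-kq\ge qh/5$. The module $V_L$ is generated by $\max_\lambda\dim\ker(L-\lambda)$ elements, so the dimension of the source is at most $q$ times this number. Hence $\dim\ker(L-\lambda)\ge h/5$ for some $\lambda$.

Let $J=W+\im(L-\lambda)$ and $J'=W+\im(L'-\lambda)$ have dimensions $\rho$ and $\rho'$. By adjointness, $\ker(L-\lambda)\cdot J'$ and $\ker(L'-\lambda)\cdot J$ are contained in $Z$. The two kernels have dimensions at least $q-\rho$ and $q-\rho'$, so Proposition \ref{expand} gives
$$\tfrac h5(\rho'-g)\le4\beta h,\qquad \rho\,(h-\rho')\le4\beta h,\qquad \rho'(h-\rho)\le4\beta h.$$
The first inequality and (\ref{numbers}) yield $h-\rho'\ge q-2g-20\beta\ge10k\ge5\beta$. Using the other two alternately, we obtain
$$\rho\le\tfrac45h,\qquad \rho'\le20\beta\le\tfrac25h,\qquad \rho\le\tfrac{20}3\beta\le\tfrac15h,\qquad\rho'\le5\beta,\qquad\rho\le5\beta .$$
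If $\rk L\le10\beta$, then necessarily $\lambda=0$, because $L-(L-\lambda)$ has rank at most $15\beta<q$. It follows that the endomorphisms which admit an adjoint and have rank at most $5\beta$ form a vector space $\mathcal I$, and that $\dim(W+\im N)\le5\beta$ for all $N\in\mathcal I$.

Choose $N\in\mathcal I$ of maximal rank, and put $B=\ker N$ and $P=W+\im N$. Every $N'\in\mathcal I$ maps $\ker N$ into $\im N$, since otherwise $N+\epsilon N'$ would have larger rank for small $\epsilon\neq0$ (this is the argument of Flanders \cite{Fla}). This applies to $L-\lambda$ and $L'-\lambda$. Finally, $\lambda$ is unique because $\dim B>\dim P$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold, and let $W\subseteq H^0(X,\Omega^1_X)$ be a general subspace of dimension $k\le(q-2g)/50$. Then $C^0_{r,W}$ is exact in the first two steps for every $r$.
\end{thm}
\begin{proof}
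The condition $K\cap(W\wedge V)=0$ of Lemma \ref{translate} is Zariski open. Suppose that it fails for every $W$. Over a dense open set of frames $w=(w_1,\dots,w_k)\in V^k$, the solutions $(u_a)\in V^k$ of $\sum w_a\cdot u_a=0$ form a vector bundle. So on a small open set we can choose holomorphic functions $u_a(w)$ such that
$$\kappa(w)=\sum_aw_a\wedge u_a(w)\in K$$
has constant rank $2s>0$. Fix a frame in this set. Let $W$ be its span and $S$ the support of $\kappa$ there.

Denote by $\partial_{b,v}$ the derivative with respect to $w_b$ in the direction $v\in V$, and define endomorphisms of $V$ by $L_{ab}v=\partial_{b,v}u_a$ at the fixed frame. All derivatives of $\kappa$ lie in $K$, and the first ones lie in $S\wedge V$ because the rank is constant. Thus
\begin{align}
\partial_{b,v}\kappa&=v\wedge u_b+\sum_aw_a\wedge L_{ab}v\ \in\ K\cap(S\wedge V),\label{first}\\
\partial_{a,v'}\partial_{b,v}\kappa&=v\wedge L_{ba}v'+v'\wedge L_{ab}v+\sum_cw_c\wedge\partial_{a,v'}\partial_{b,v}u_c\ \in\ K.\label{second}
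\end{align}
By (\ref{second}), $L_{ab}$ and $L_{ba}$ are adjoint. Lemma \ref{scalar} gives subspaces $B,P$ and constants $\lambda_{ab}=\lambda_{ba}$ with $(L_{ab}-\lambda_{ab})B\subseteq P$. Replace each function $u_a(w)$ by $u_a(w)-\sum_b\lambda_{ab}w_b$. By the symmetry of $\lambda_{ab}$ this does not change $\kappa(w)$, and now $L_{ab}B\subseteq P$. So (\ref{first}) gives
\begin{equation}\label{reduced}
\partial_{b,v}\kappa-v\wedge u_b\in\ext^2P\qquad\text{for all }v\in B.
\end{equation}

Let $U$ be the span of the $u_a$ at the fixed frame. Then $\dim U\ge s$, because $\kappa\in U\wedge V$, and $S\subseteq P+U$. Since $\dim(P+U)\le6\beta<\dim B$, there are $v\in B$ and a linear form $\ell$ vanishing on $P+U$ with $\ell(v)=1$. By (\ref{reduced}), the contraction of $\partial_{b,v}\kappa$ with $\ell$ is $u_b$. By (\ref{first}), it lies in $S$. Hence $U\subseteq S$.

The elements (\ref{reduced}) therefore belong to $(S\wedge V)\cap\ext^2P=(S\cap P)\wedge P$. As $\partial_{b,v}\kappa\in K$, we conclude that $U\cdot B\subseteq S\cdot P$. Proposition \ref{expand} now gives
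$$\frac s4\,(h-5\beta)\le\dim(U\cdot B)\le\dim S\,\dim P\le10s\beta .$$
So $h\le45\beta$, contradicting (\ref{numbers}).
\end{proof}

The next two examples show that only the constant can be improved.

\begin{ex}\label{ex1}
Let $X=C_1\times C_2\times A$, where the $C_i$ are curves of genus at least 2 and $A$ is an Abelian variety. Then $K=\ext^2V_1\oplus\ext^2V_2$, with $V_i=H^0(C_i,\omega_{C_i})$, and $g$ is the larger of the two genera. A general $W$ of dimension $\dim A+2$ meets $V_1\oplus V_2$ in a plane $\langle u_1+u_2,v_1+v_2\rangle$, with $u_i,v_i\in V_i$ independent. The bivector $u_1\wedge v_1-u_2\wedge v_2$ is a non-zero element of $K\cap(W\wedge V)$, so $H^1(C^0_{2,W})\neq0$.

With both genera equal to $g$, exactness fails for $k=q-2g+2$, for any given $q\ge2g\ge4$. With $A=0$, it fails for $k=2$, for any given $q/2\le g\le q-2$.
\end{ex}

\begin{ex}\label{ex2}
Let $C$ be a curve of genus $q\ge3$, and let $X$ be a resolution of the quotient of $C^3$ by the cyclic permutations of the factors. The holomorphic forms on $X$ are the invariant forms on $C^3$, so
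$$V\cong H^0(C,\omega_C),\qquad H^0(X,\Omega_X^2)\cong V\otimes V,\qquad H^0(X,\Omega_X^3)\cong(V^{\otimes3})^{\mZ/3}.$$
The maps $\ext^lV\to H^0(X,\Omega^l_X)$ are injective for $l\le3$. Hence $X$ has no higher irrational pencil, and $g=1$. The algebra of forms is functorial in the vector space $V$. Thus, for every plane $W$, the complex $C^0_{3,W}$ has the direct summand
$$0\to\Sym^3W\to\Sym^2W\otimes W\to W\otimes W^{\otimes2}\to(W^{\otimes3})^{\mZ/3}.$$
Its terms have dimensions $4,6,8,4$ and its first map is injective, so $\dim H^2(C^0_{3,W})\ge2$.
\end{ex}

\subsection{Varieties without higher irrational pencils}

In high dimension, Proposition \ref{sparse} allows us to take $k$ much closer to $q$, and also to treat $j=1$.

\begin{thm}\label{high}
Assume that $X$ has no higher irrational pencil, and let $W$ be general of dimension $k$.
\begin{enumerate}
\item If $k\le\bigl(1-\max\{4/d,1/\sqrt d\}\bigr)q-1$, then $C^0_{r,W}$ is exact in the first two steps for every $r$.
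\item If $k\le(1-16/d)q$, then $C^1_{r,W}$ is exact in the first step for every $r$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $n=q-k$. We check the conditions of Lemma \ref{translate}.

(1) Let $Y_s\subset K$ be the locus of bivectors of rank $2s>0$. If $\sum_{a\le s}v_a\wedge v'_a\in Y_s$, then multiplying by $v_1\cdots v_{s-1}$ gives $v_1\cdots v_sv'_s=0$, so $s\ge d$ (as in \cite{GA1}). The tangent space to $Y_s$ at a point with support $S$ lies in $K\cap(S\wedge V)$. By Proposition \ref{sparse}, $\dim Y_s<2\varphi(2s)/d$.

For fixed $\kappa\in Y_s$, we have $\kappa\in W\wedge V$ if and only if the image of $W^\perp\subseteq V^\vee$ in the symplectic space $S^\vee$ is isotropic. The locus of those $W$ for which this image is isotropic of dimension $l\le\min\{s,n\}$ is empty or has codimension
$$(n-l)(2s-l)+\binom l2$$
in $Gr(k,V)$. This number decreases with $l$ in the given range. So it is at least $f(\min\{s,n\})$, where $f(x)=x\left(n-\frac{x+1}2\right)$.

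Suppose that $K\cap(W\wedge V)\neq0$ for all $W$. Then for some $s$ we must have
$$f(\min\{s,n\})\le\dim Y_s<2\varphi(2s)/d .$$
If $s\ge n$, then $\binom n2<q^2/(2d)$, so $n<q/\sqrt d+1$. If $s<n$, put $x=\min\{s,q/4\}$. Then $f(x)\le f(s)$ and $\varphi(2s)=2x(q-2x)$, whence
$$n-\frac{x+1}2<\frac{4(q-2x)}d .$$
This inequality is affine in $x$, and $0<x<n$, so it also holds for $x=0$ or for $x=n$. In the first case $n<4q/d+1$. In the second, $n<(8q+d)/(d+16)<q/\sqrt d+1$, since $d+16\ge8\sqrt d$. Each of these conclusions contradicts the hypothesis on $k$.

(2) Let $Y'_s\subset K'$ be the locus of tensors of rank $s>0$. For $\kappa\in Y'_s$ let $S$ be the smallest subspace with $\kappa\in S\otimes\overline S$, and let $m=\dim S\le2s$. If $m\le d$, the product $\theta$ of a basis of $S$ is non-zero, and so is the class of $\theta\bar\theta$. Every non-zero ideal of an exterior algebra contains its top degree, so $\ext(S\oplus\overline S)$ then injects into $H^*(X,\mC)$. This is absurd, and hence $m>d$.

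The tangent space to $Y'_s$ at $\kappa$ lies in $K'\cap(S\otimes\overline V+V\otimes\overline S)$. Proposition \ref{sparse} gives $\dim Y'_s<8mq/d\le16sq/d$. On the other hand, the subspaces $W$ with $\kappa\in W\otimes\overline V$ are those containing a fixed $s$-dimensional space, and they have codimension $sn\ge16sq/d$. So a general $W$ satisfies $K'\cap(W\otimes\overline V)=0$.
\end{proof}

\section{More on Chern classes}\label{sect:chern}

Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $Gr(k,V)$, and index the Schubert classes so that $c(\mathcal Q)=\sum\sigma_i$. When $C^0_{2,W}$ is exact in the first two steps for every $W$, the cokernels of its last map form a vector bundle with total Chern class $c(\Sym^2\mathcal S)\,c(\mathcal Q)^q$. Let $\mu$ be the partition with $\mu_i=\max\{q-k-i,0\}$ for $1\le i\le k$. Conjecture 4.2 of \cite{GA2} predicts that $\sigma_\mu$ occurs in this class, and that no $\sigma_\lambda$ with $\lambda\supsetneq\mu$ does. This follows from a classical formula of Lascoux.

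\begin{pro}
The coefficient of $\sigma_\lambda$ in $c(\Sym^2\mathcal S)\,c(\mathcal Q)^q$ is positive if $\lambda\subseteq\mu$, and zero otherwise.
\end{pro}
\begin{proof}
The exact sequence
$$0\to\Sym^2\mathcal S\to\mathcal S\otimes V\to\ext^2V\otimes\mathcal O\to\ext^2\mathcal Q\to0$$
shows that the class equals $c(\ext^2\mathcal Q)$. Let $n=q-k$ and $\delta=(n-1,\dots,1,0)$. Lascoux's formula (\cite{Las}, see also \cite[I.3, Example 10]{Mac}) reads
$$c\bigl(\ext^2\mathcal Q\bigr)=\sum_{\nu\subseteq\delta}2^{|\nu|-\binom n2}\det\left(\binom{\delta_a+n-a}{\nu_b+n-b}\right)_{1\le a,b\le n}s_\nu(\mathcal Q),$$
where $s_\nu(\mathcal Q)$ is the Schur polynomial in the Chern roots of $\mathcal Q$. These binomial determinants are positive for all $\nu\subseteq\delta$, by Gessel and Viennot \cite{GV}. If $\lambda$ is the conjugate of $\nu$, then $s_\nu(\mathcal Q)=\sigma_\lambda$ when $\lambda$ has at most $k$ parts, and $s_\nu(\mathcal Q)=0$ otherwise. Since $\delta$ is self-conjugate, the partitions which occur are exactly those contained in $\mu$.
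\end{proof}

\end{document}
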